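\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Noise sensitivity on affine Weyl groups via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that lazy random walks on the standard generators of affine Weyl groups
are noise sensitive in total variation, with the improved rate $O((\log n)^2/n)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on a countable group $\Gamma$, and write $\mu_n$ for the law of a product of $n$ independent $\mu$-distributed increments.
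Given $\rho\in(0,1]$, form a second product by redrawing each increment, independently, with probability $\rho$.
The joint law of the two products is the $n$-th convolution power $\pi^\rho_n$ of
\[
\pi^\rho:=\rho\,(\mu\times\mu)+(1-\rho)\,\mu_\diag,
\]
where $\mu_\diag$ is the image of $\mu$ under $x\mapsto(x,x)$.
Following Benjamini and Brieussel \cite{BB}, one calls the $\mu$-random walk {\bf noise sensitive} in total variation when the two products are asymptotically independent, in the sense that
\[
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\to 0 \quad\text{as $n\to\infty$, for each $\rho\in(0,1]$}.
\]

Benjamini and Brieussel found two obstructions to this property, namely homomorphisms onto $\Z$ and non-constant bounded harmonic functions \cite[Theorem 1.1]{BB}.
They also proved by coupling that the lazy simple random walk on the infinite dihedral group is noise sensitive \cite[Theorem 1.4]{BB}.
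Tanaka extended this to all affine Weyl groups, with a bound $O((\log n)^m/\sqrt n)$ where $m$ is the dimension of the associated Euclidean space \cite[Theorems 1.1 and 4.1]{T}.
Brieussel and Tanaka then treated aperiodic walks with finite second moment on finitely generated virtually abelian groups with no homomorphism onto $\Z$ \cite[Theorem 1.1]{BT}.
Both \cite{T} and \cite{BT} establish a local central limit theorem by Fourier analysis, express its covariance matrix through harmonic $1$-forms on a finite quotient graph, and show that this matrix is block diagonal.

We prove Tanaka's theorem without a limit theorem, and obtain a better rate.

\begin{theorem}\label{Thm:main}
Suppose that $(\Gamma,S)$ is an affine Weyl group with its standard generators, and that $\supp\mu=S\cup\{\id\}$.
There is a constant $C$, depending only on $\Gamma$ and $\mu$, such that for all $\rho\in(0,1]$ and all integers $n>1$,
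\[
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\le C\,\frac{1-\rho}{\rho}\cdot\frac{(\log n)^2}{n}.
\]
In particular, the walk is noise sensitive in total variation.
\end{theorem}

Since $\log n\le\sqrt n$, this implies the bound of \cite{T} for every $m\ge1$.
The power of $n$ is optimal already for the infinite dihedral group (Section \ref{Sec:example}).
About the group we use only that its generators are involutions and that it has polynomial growth.
Beyond the definition of entropy and its concavity, the only analytic input is Pinsker's inequality.

\subsection*{Outline of the proof of Theorem \ref{Thm:main}}
We pass from $\pi^\rho_n$ to $\mu_n\times\mu_n$ by changing the law of one step at a time.
Conditionally on the increments that they share, the two walks are independent.
Hence each of the $n$ error terms is an average of tensor squares of convolutions $\lambda(s-t)\nu$.
Here $s,t\in S\cup\{\id\}$, and the probability measures $\lambda$ and $\nu$ describe the walk before and after the changed step.
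The key observation is that an involution $s$ satisfies $(1-s)^2=2(1-s)$ in the group algebra, so that
\[
\lambda(1-s)\nu=\tfrac12\,\big[\lambda(1-s)\big]\,\big[(1-s)\nu\big].
\]
Thus a single difference is bounded by a product of two gradients, and its tensor square by a product of four.
Squared gradients are bounded by entropy increments, which add up to $O(\log n)$.

Several ingredients are known.
The bound of a gradient by an entropy increment (Lemma \ref{Lem:entropy}) appears, in various forms, in the work of Erschler and Karlsson \cite{EK}, of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}, and of Ozawa \cite{Oz}; see \cite[Section 3]{G} for a recent account.
Changing one step at a time is Lindeberg's replacement method.
Conditioning on the shared increments is the random restriction technique from the analysis of Boolean functions \cite{OD}.
To our knowledge, it is new to combine these with the factorization above.

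\subsection*{Organization}
Section \ref{Sec:pre} collects standard facts.
Section \ref{Sec:gradient} contains the two lemmas we need.
Section \ref{Sec:applications} proves Theorem \ref{Thm:main} and then gives a lower bound in an example.
Appendix \ref{Sec:appendix}, which is not needed for Theorem \ref{Thm:main}, removes the assumption that the generators are involutions.

\subsection*{Notations}
The symbol $\|\cdot\|$ stands for the $\ell^1$-norm, so that $\|\cdot\|_\TV=\frac12\|\cdot\|$.
Logarithms are natural.
From now on, all measures and functions on groups are finitely supported.

\section{Preliminaries}\label{Sec:pre}

\subsection{Convolution and entropy}
We write convolution as juxtaposition, identify $x\in\Gamma$ with the point mass at $x$, and write $1$ for the point mass at $\id$.
For real functions $f,g$ on $\Gamma$, put $(f\otimes g)(x,y):=f(x)g(y)$ and $f^{\otimes2}:=f\otimes f$. Then
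\[
\|fg\|\le\|f\|\|g\|,\qquad \|f\otimes g\|=\|f\|\|g\|,\qquad (f\otimes g)(f'\otimes g')=ff'\otimes gg'.
\]
The reflection $\check f(x):=f(x^{-1})$ preserves the norm and reverses the order of products.

The {\bf entropy} of a probability measure $\lambda$ is $H(\lambda):=-\sum_x\lambda(x)\log\lambda(x)$.
It is concave in $\lambda$, invariant under translations, and at most $\log|\supp\lambda|$.
{\bf Pinsker's inequality} \cite[Lemma 11.6.1]{CT} states that probability measures $\lambda,\nu$ with $\supp\lambda\subset\supp\nu$ satisfy
\begin{equation}\label{Eq:Pinsker}
\frac12\|\lambda-\nu\|^2\le\sum_{x\in\supp\lambda}\lambda(x)\log\frac{\lambda(x)}{\nu(x)}.
\end{equation}

\subsection{Affine Weyl groups}
An {\bf affine Weyl group} $(\Gamma,S)$, possibly reducible, is a group of isometries of some $\R^m$ generated by a finite set $S$ of reflections.
It has the form $\Lambda\rtimes W$, with $\Lambda$ a lattice of translations and $W$ a finite group of linear isometries; see \cite{AB}.
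A product of $n$ elements of $S\cup\{\id\}$ moves the origin by a distance $O(n)$.
So there are $O(n^m)$ choices for its translation part and $|W|$ choices for its linear part.
If $\supp\mu=S\cup\{\id\}$, it follows that for some constant $C_0$,
\begin{equation}\label{Eq:growth}
H(\mu_n)\le\log|\supp\mu_n|\le C_0\log n\quad\text{for all $n>1$}.
\end{equation}

\section{Gradient estimates}\label{Sec:gradient}

In this section $\Gamma$ is any countable group, $S\subset\Gamma\setminus\{\id\}$ is finite and nonempty, and $\mu$ is a probability measure with support $S\cup\{\id\}$.
Let $\kappa$ be the minimum of $\mu$ on its support.
Sums over $s$ or $t$ range over $S\cup\{\id\}$.
The {\bf gradient} of a probability measure $\lambda$ on $\Gamma$ is the number
\[
\nabla(\lambda):=\max_{s\in S}\|\lambda(1-s)\|.
\]

\begin{lemma}\label{Lem:entropy}
Every probability measure $\lambda$ on $\Gamma$ satisfies
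\[
\nabla(\lambda)^2\le\frac4\kappa\big(H(\lambda\mu)-H(\lambda)\big).
\]
\end{lemma}

\begin{proof}
We have $\lambda\mu=\sum_t\mu(t)\,\lambda t$ and $H(\lambda t)=H(\lambda)$. Hence by \eqref{Eq:Pinsker},
\[
H(\lambda\mu)-H(\lambda)
=\sum_t\mu(t)\sum_x(\lambda t)(x)\log\frac{(\lambda t)(x)}{(\lambda\mu)(x)}
\ge\frac\kappa2\sum_t\|\lambda t-\lambda\mu\|^2 .
\]
For $s\in S$, the two terms $t=\id$ and $t=s$ of the last sum add up to at least $\frac12\|\lambda-\lambda s\|^2$, by the triangle inequality.
\end{proof}

Fix $\rho\in(0,1]$.
Let $\theta_1,\theta_2,\dots$ be independent random probability measures on $\Gamma$, each equal to $\mu$ with probability $\rho$, and to the point mass $t$ with probability $(1-\rho)\mu(t)$.
Put $\lambda_0:=1$ and $\lambda_k:=\theta_1\cdots\theta_k$.
One may think of $\lambda_k$ as the law of the walk at time $k$ given the increments that are not redrawn.
Since $\E\,\theta_i=\mu$ and $\E\,\theta_i^{\otimes2}=\pi^\rho$, independence gives
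\begin{equation}\label{Eq:moments}
\E\,\lambda_k=\mu_k\quad\text{and}\quad\E\big[\lambda_k^{\otimes2}\big]=\pi^\rho_k.
\end{equation}
Define $a_k^\rho:=\E\big[\nabla(\lambda_k)^2\big]$.
For $\rho=1$ we have $\lambda_k=\mu_k$, so that $a_k^1=\nabla(\mu_k)^2$.

\begin{lemma}\label{Lem:sum}
The sequence $(a_k^\rho)_{k\ge0}$ is non-increasing, and for all $n\ge1$,
\[
\sum_{k=0}^{n-1}a_k^\rho\le\frac{4H(\mu_n)}{\kappa\rho}.
\]
\end{lemma}

\begin{proof}
Convolution on the left by a probability measure does not increase $\nabla$.
Thus $\nabla(\lambda_{k+1})\le\nabla(\theta_2\cdots\theta_{k+1})$, and the right side has the same law as $\nabla(\lambda_k)$.
This proves the first claim.

If $\theta_{k+1}$ is a point mass, then $H(\lambda_{k+1})=H(\lambda_k)$.
Therefore by Lemma \ref{Lem:entropy},
\[
\E H(\lambda_{k+1})-\E H(\lambda_k)=\rho\,\E\big[H(\lambda_k\mu)-H(\lambda_k)\big]\ge\frac{\kappa\rho}{4}\,a_k^\rho.
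\]
Summing over $0\le k<n$ gives the second claim, because $H(\lambda_0)=0$, and $\E H(\lambda_n)\le H(\mu_n)$ by concavity and \eqref{Eq:moments}.
\end{proof}

\section{Application to noise sensitivity}\label{Sec:applications}

\subsection{Groups generated by involutions}

Theorem \ref{Thm:main} follows at once from \eqref{Eq:growth} and the next result.

\begin{theorem}\label{Thm:involutions}
Let $\Gamma$, $S$, $\mu$ and $\kappa$ be as in Section \ref{Sec:gradient}, and assume that $s^2=\id$ for all $s\in S$.
Then for all $\rho\in(0,1]$ and $n\ge1$,
\[
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\le\frac{4(1-\rho)}{\kappa^2\rho}\cdot\frac{H(\mu_n)^2}{n}.
\]
\end{theorem}

\begin{proof}
Recall that $\pi^1_j=\mu_j\times\mu_j=\mu_j^{\otimes2}$.
Telescoping, and expanding a tensor square, we get
\[
\pi^\rho_n-\pi^1_n=\sum_{k=0}^{n-1}\pi^\rho_k\,(\pi^\rho-\pi^1)\,\pi^1_{n-1-k}
\quad\text{and}\quad
\pi^\rho-\pi^1=\frac{1-\rho}2\sum_{s,t}\mu(s)\mu(t)\,(s-t)^{\otimes2}.
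\]
Together with \eqref{Eq:moments}, these give
\begin{equation}\label{Eq:identity}
\pi^\rho_n-\pi^1_n
=\frac{1-\rho}2\sum_{k=0}^{n-1}\sum_{s,t}\mu(s)\mu(t)\,
\E\Big[\big(\lambda_k(s-t)\mu_{n-1-k}\big)^{\otimes2}\Big].
\end{equation}

Let $s\in S$ and $j\ge0$.
Since $S$ consists of involutions, $\mu_j$ and $1-s$ are invariant under the reflection $f\mapsto\check f$, whence $\|(1-s)\mu_j\|=\|\mu_j(1-s)\|$.
Moreover $1-s=\frac12(1-s)(1-s)$, so
\[
\|\lambda_k(1-s)\mu_j\|\le\tfrac12\|\lambda_k(1-s)\|\,\|(1-s)\mu_j\|\le\tfrac12\nabla(\lambda_k)\nabla(\mu_j).
\]
Writing $s-t=(1-t)-(1-s)$, we deduce that
\begin{equation}\label{Eq:key}
\|\lambda_k(s-t)\mu_j\|\le\nabla(\lambda_k)\nabla(\mu_j)\quad\text{for all $s,t\in S\cup\{\id\}$}.
\end{equation}

Now take norms in \eqref{Eq:identity} and apply \eqref{Eq:key}:
\[
\|\pi^\rho_n-\pi^1_n\|
\le\frac{1-\rho}2\sum_{k=0}^{n-1}a^\rho_k\,a^1_{n-1-k}
\le\frac{1-\rho}{2n}\Big(\sum_{k=0}^{n-1}a^\rho_k\Big)\Big(\sum_{k=0}^{n-1}a^1_k\Big)
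\le\frac{8(1-\rho)}{\kappa^2\rho}\cdot\frac{H(\mu_n)^2}{n}.
\]
The second step is Chebyshev's sum inequality.
It holds because the two sequences are monotone in opposite directions by Lemma \ref{Lem:sum}, so that
$\sum_{k,l}(a^\rho_k-a^\rho_l)(a^1_{n-1-k}-a^1_{n-1-l})\le0$.
The third step is Lemma \ref{Lem:sum}, applied with the parameters $\rho$ and $1$.
Dividing by $2$ completes the proof.
\end{proof}

\subsection{An example: type $\widetilde A_1$}\label{Sec:example}

Take the infinite dihedral group with $S=\{s_1,s_2\}$, and assume that $\mu(s_1)=\mu(s_2)$.
We claim that for all $\rho\in(0,1]$ and $n\ge1$,
\[
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\ge\frac{(1-\rho)\kappa^2}{25\,n}.
\]
Thus the dependence on $n$ in Theorem \ref{Thm:main} is sharp up to the factor $(\log n)^2$.

Let $f$ be the sign of $(1-s_1)\mu_{n-1}$, and integrate $f\otimes f$ against both sides of \eqref{Eq:identity}.
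Each tensor square contributes the square of a real number.
Keeping only the two terms with $k=0$ and $\{s,t\}=\{\id,s_1\}$, we obtain
\[
\|\pi^\rho_n-\pi^1_n\|\ge(1-\rho)\kappa^2\,\|(1-s_1)\mu_{n-1}\|^2.
\]
Identify the Cayley graph with $\Z$ so that $\id=0$ and $s_1=1$.
Then $\mu_{n-1}$ becomes the law $p$ of a lazy simple random walk at time $n-1$, and $s_1\mu_{n-1}$ becomes $p(\,\cdot-1)$.
Since $p$ is centered with variance at most $n$, it gives mass at least $3/4$ to $[-2\sqrt n,2\sqrt n]$, which contains at most $5\sqrt n$ integers.
Hence
\[
\|(1-s_1)\mu_{n-1}\|=\sum_{x\in\Z}|p(x)-p(x-1)|\ge2\max_x p(x)\ge\frac{3}{10\sqrt n},
\]
and the claim follows.

\appendix

\section{Groups with finite abelianization}\label{Sec:appendix}

Involutions were used only to prove \eqref{Eq:key}.
They can be replaced by the classical fact that the augmentation ideal modulo its square is the abelianization \cite[Section VI.4]{HS}.
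We reprove the part that we need.

\begin{theorem}\label{Thm:general}
Let $\Gamma$ be a group with finite abelianization, and let $\mu$ be a probability measure whose support is finite, contains $\id$ and generates $\Gamma$.
There is a constant $C$ such that for all $\rho\in(0,1]$ and $n\ge1$,
\[
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\le C\,\frac{1-\rho}{\rho}\cdot\frac{H(\mu_n)^2}{n}.
\]
\end{theorem}

\begin{proof}
We may assume that $S:=\supp\mu\setminus\{\id\}$ is nonempty.
Let $J$ be the linear span in the group algebra $\R[\Gamma]$ of the products $(1-x)(1-y)$ with $x,y\in\Gamma$.
The identity
\[
1-xy=(1-x)+(1-y)-(1-x)(1-y)
\]
shows that $x\mapsto1-x$ induces a homomorphism from $\Gamma$ to the additive group $\R[\Gamma]/J$.
This group is abelian and torsion-free, so the homomorphism is trivial.
Thus for each $s\in S$ we may fix an expression of $1-s$ as a finite linear combination of products $(1-x)(1-y)$.

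Let $|x|$ be the word length with respect to $S\cup S^{-1}$.
For a probability measure $\lambda$, we have $\|\lambda(1-s^{-1})\|=\|\lambda(1-s)\|$ and $\lambda(1-xs)=\lambda(1-x)s+\lambda(1-s)$.
By induction, $\|\lambda(1-x)\|\le|x|\,\nabla(\lambda)$.
By reflection, $\|(1-y)\mu_j\|\le|y|\,\nabla(\check\mu_j)$.
So there is a constant $K$, depending only on $\Gamma$ and $S$, such that
\[
\|\lambda_k(s-t)\mu_j\|\le K\,\nabla(\lambda_k)\nabla(\check\mu_j)\quad\text{for all $s,t\in S\cup\{\id\}$ and $j,k\ge0$}.
\]
Replacing $\mu$ by $\check\mu$ changes neither $\kappa$, nor $\nabla$, nor the entropies $H(\mu_n)$.
By Lemma \ref{Lem:sum} for $\check\mu$ with parameter $1$, the sequence $\nabla(\check\mu_j)^2$ is non-increasing, and its first $n$ terms add up to at most $4H(\mu_n)/\kappa$.
Using this sequence in place of $a^1_j$, the proof of Theorem \ref{Thm:involutions} gives the result with $C=4K^2/\kappa^2$.
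\end{proof}

In particular, such a walk is noise sensitive whenever $H(\mu_n)=o(\sqrt n)$.
On a group of polynomial growth with no homomorphism onto $\Z$, every finitely supported generating measure with $\mu(\id)>0$ therefore gives a noise sensitive walk, with rate $O((\log n)^2/n)$.
For these measures this extends the noise sensitivity in \cite[Theorem 1.1]{BT} from virtually abelian to virtually nilpotent groups.
The aperiodic measures of finite second moment allowed in \cite{BT} are more general, and we do not treat them here.

\end{document}
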